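\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\NP}{\mbox{\bfseries NP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newenvironment{proofof}[1]{\par\addvspace\topsep\noindent
{\bf Proof #1:} \ignorespaces }{\qed}

\begin{document}

\title{Drawing Planar Graphs at Fixed Vertex Locations:\\ The Approximability of Total Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the problem of drawing an $n$-vertex planar graph without crossings, with each vertex at a prescribed point, so that the total length of the edges is as small as possible. The best approximation ratio known for general planar graphs was $O(n)$, due to Chan, Hoffmann, Kiazyk, and Lubiw. We determine the correct exponent. We give a randomized polynomial-time algorithm with ratio $O(\sqrt n\log^5 n)$, and we prove that approximation within $n^{1/2-\varepsilon}$ is \NP-hard for every $\varepsilon>0$. Both results build on a method for extending partial drawings, in which drawn parts are contracted and the remaining edges are routed along a tree.
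\end{abstract}

\section{Introduction}

The vertices of a graph often come with positions that a drawing has to respect, such as sites on a map or pins on a circuit board. Pach and Wenger~\cite{PW} showed that a planar graph can be drawn without crossings at any such positions, with $O(n)$ bends per edge. The edges may have to make long detours, however, and it is natural to look for the shortest drawing.

Chan, Hoffmann, Kiazyk, and Lubiw~\cite{CHKL} gave approximation algorithms for this problem, with ratio $O(\sqrt n\log n)$ for paths and matchings and ratio $O(n)$ for general planar graphs. As far as we know, the general ratio has not been improved since, and no inapproximability result has been proved. This left room for anything between a constant and a linear ratio. In this paper we show that the answer is $\sqrt n$, up to lower-order factors.

Cycles are what make general graphs difficult. A cycle whose vertices are close together must still be long if it surrounds a distant vertex. The distances between adjacent vertices therefore say little about the optimum. Moreover, what a cycle surrounds depends on the embedding, which the algorithm has to choose.

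Our starting point is the method of Chan, Frati, Gutwenger, Lubiw, Mutzel, and Schaefer~\cite{CFGLMS} for extending a partial drawing with few bends. They contract each drawn part to a vertex, route the contracted graph along a tree, and reconnect the edges in a buffer zone around each part. We apply this idea at every level of a quadtree, with a single tree serving all levels. A linear program decides on the embedding and on the level of each edge.

\subsection{Approximability Results}

We consider the following problem.

\begin{description}
\item[{\bf Minimum-length drawing (MLD).}] Given a planar graph $G$ and distinct points for its vertices, find a planar poly-line drawing of $G$ with the vertices at these points and with minimum total edge length.
\end{description}

The embedding is not prescribed. The minimum need not be attained, so $\OPT$ denotes the infimum. Our results are the following.

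\begin{theorem}[Approximating the Minimum Length]\label{thm:alg}
There is a randomized polynomial-time algorithm that, given an $n$-vertex instance of MLD, constructs a drawing of expected length $O(\sqrt n\log^5 n)\cdot\OPT$.
\end{theorem}

\begin{theorem}[Hardness of Approximation]\label{thm:hard}
For every $\varepsilon>0$ it is \NP-hard to approximate $\OPT$ within a factor of $n^{1/2-\varepsilon}$. This holds even for connected graphs whose vertices have polynomially bounded integer coordinates.
\end{theorem}

Theorem~\ref{thm:alg} is stated for the real RAM with uniform random reals. By Theorem~\ref{thm:hard}, its exponent $1/2$ cannot be lowered unless \NP\ has randomized polynomial-time algorithms.

\subsection{Related Work}

For matchings, MLD asks for short disjoint curves joining given pairs of points. Liebling et al.~\cite{Liebling} studied heuristics for this case, and showed that $n$ pairs in the unit square can require length $\Omega(n^{3/2})$. Bastert and Fekete~\cite{BF} state in a technical report that the exact problem is \NP-hard. The algorithms of~\cite{CHKL} for paths and matchings wrap the edges around a random curve of low stretch, and Lemma~\ref{lem:path} below is a version of that curve. Bereg et al.~\cite{Bereg} used the same curve to obtain ratio $O(\sqrt n\log k)$ for $k$ non-crossing Steiner trees. Schaefer~\cite{Schaefer} gave a simpler proof of the Pach--Wenger theorem, which also extends to minimum-length drawings.

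We borrow several other tools. Randomly shifted quadtrees are used as by Arora~\cite{Arora}. Our notion of an admissible embedding is modeled on clustered planarity~\cite{FCE}. Optimizing over embeddings by means of SPQR-trees~\cite{DT} is a standard approach, used for example for edge insertion~\cite{GMW}. Our linear program is rounded with the group Steiner algorithm of Garg, Konjevod, and Ravi~\cite{GKR}. The hardness proof starts from a book embedding problem of Angelini, Da Lozzo, and Neuwirth~\cite{ADN}, which is a special case of simultaneous planarity for three graphs.

\subsection{Graph Drawing Terminology}\label{sec:terms}

An \emph{embedding} of a connected graph is a planar rotation system with a choice of outer face. We embed the components of a disconnected graph side by side. A cycle \emph{encloses} a vertex, edge, or face that lies in the open region bounded by the cycle (for an edge we disregard its ends). If $\ell$ assigns numbers to edges and $A$ is a subgraph or a set of edges, then $\ell(A)$ is the sum of $\ell$ over the edges of $A$.

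We use two elementary facts. The first is the \emph{parity rule}. Let $A$ be a subgraph of a plane graph in which all degrees are even, and let $p$ be a point not on $A$. If a curve from $p$ to infinity crosses $A$ an odd number of times, then some cycle of $A$ encloses $p$. To see this, decompose $A$ into cycles.

The second is that a drawing can be \emph{squeezed} into an arbitrarily small neighborhood of an axis-parallel rectangle $R$, without moving any point of $R$. Apply a map $(x,y)\mapsto(\varphi(x),\psi(y))$, where $\varphi$ and $\psi$ are the identity on the projections of $R$ and have a small positive slope elsewhere. This homeomorphism lengthens no edge, and it adds at most four bends per segment.

\section{An Approximation Algorithm}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. We assign to each edge a cell of a quadtree, within which the edge is going to be drawn. Such an assignment can only be realized if the cycles assigned to a cell enclose nothing from outside the cell. We show that this condition is also sufficient, at the cost of a factor $O(\sqrt n)$, and that a nearly cheapest assignment satisfying it can be found.

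Section~\ref{sec:cells} states these two claims. Section~\ref{sec:route} proves the first. Section~\ref{sec:block} chooses the embedding of a $2$-connected graph, and Section~\ref{sec:proof} completes the proof.

\subsection{Cells and Sizes}\label{sec:cells}

Suppose an axis-parallel line avoids the vertices, has vertices on both sides, and separates no two adjacent vertices. Then we split the instance along this line, and we repeat this as long as possible. The resulting parts have disjoint bounding boxes, and their optima sum to at most $\OPT$. We can solve the parts separately and squeeze each drawing close to its box.

So assume that $n\ge2$ and that no such line exists. Then the projections of the edges cover both sides of the bounding box. After scaling and translating, the vertices lie in $[0,1]^2$ and $\OPT\ge1$.

Let $\delta$ be the largest power of two that is at most $n^{-2}$. The \emph{scales} are the $O(\log n)$ numbers $\delta,2\delta,\dots,1,2$. Choose $(\alpha,\beta)\in[0,1]^2$ uniformly at random. Recursively divide the square $[-\alpha,2-\alpha)\times[-\beta,2-\beta)$ into quarters, down to side length $\delta$. The squares that occur are the \emph{cells}, and $|Q|$ is the side length of a cell $Q$. For an edge $e$, let $d(e)$ be the side length of the smallest cell containing both ends of $e$.

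A \emph{size function} $L$ assigns a scale $L(e)\ge d(e)$ to each edge. For a cell $Q$, let $G_Q$ consist of the vertices in $Q$ and the edges $e$ between them with $L(e)\le|Q|$. An embedding of $G$ and a size function are \emph{admissible} if, for every cell $Q$, each vertex enclosed by a cycle of $G_Q$ lies in $Q$.

\begin{lemma}\label{lem:route}
Given an admissible embedding and size function $L$, we can construct in polynomial time a planar drawing of $G$ at the fixed vertex locations with length $O(\sqrt n\,L(G)+\log n)$.
\end{lemma}

\begin{lemma}\label{lem:sizes}
In randomized polynomial time we can find an admissible embedding and size function $L$ with $\mathbb E[L(G)]=O(\log^5 n)\cdot\OPT$.
\end{lemma}

\subsection{Routing Along a Tree}\label{sec:route}

We first reduce the proof of Lemma~\ref{lem:route} to a problem in which only the $x$-coordinates of the vertices are fixed.

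\begin{lemma}\label{lem:path}
With probability $1$ we can construct a simple polygonal path $\Pi$ through all vertices such that the vertices in each cell $Q$ lie on a subpath of length $O(\sqrt n\,|Q|+1/n)$.
\end{lemma}

\begin{proof}
Join the center of each cell to the center of each nonempty child by a horizontal segment followed by a vertical one, merging segments that coincide. In each smallest cell, join the center to the vertices in the cell. The first step draws part of the usual H-tree, which has no crossings. With probability $1$ the second step creates no overlaps. We obtain a plane tree $T$ in which all vertices of $G$ are leaves.

A cell $Q$ contains at most $\min\{4^i,n\}$ nonempty cells of side $2^{-i}|Q|$. So the subtree below the center of $Q$ has length
\[
O\Big(\sum_{i\ge0}\min\{4^i,n\}\,2^{-i}|Q|+n\delta\Big)=O(\sqrt n\,|Q|+1/n).
\]
Walk around $T$ at a tiny distance, touching each leaf, and cut the resulting simple polygon open near the root. The walk passes around each subtree in one stretch. \qed
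\end{proof}

Let $|\Pi|$ be the length of $\Pi$, and let $x(v)\in(0,|\Pi|)$ be the distance along $\Pi$ from its start to $v$. A \emph{draft} is a planar poly-line drawing of $G$ in the slab $[0,|\Pi|]\times\mathbb R$ in which each vertex $v$ has $x$-coordinate $x(v)$. The \emph{horizontal length} of a poly-line is the sum of the lengths of the projections of its segments to the $x$-axis.

\begin{lemma}\label{lem:draft}
A draft of total horizontal length $h$ can be turned, in polynomial time, into a planar drawing at the fixed vertex locations of length at most $h+1$.
\end{lemma}

\begin{proof}
Let $g$ be a piecewise linear function whose graph passes through the vertices of the draft. For $\kappa>0$, the homeomorphism $(x,y)\mapsto(x,\kappa(y-g(x)))$ moves each vertex $v$ to $(x(v),0)$ and preserves horizontal lengths. Follow it by a piecewise linear homeomorphism from $[0,|\Pi|]\times[-1,1]$ onto a thin strip along $\Pi$ that maps the axis to $\Pi$ by arc length. Now the vertices are at their fixed locations. As $\kappa\to0$, the length of the image of each segment is at most its horizontal length plus $O(\kappa)$. We take $\kappa$ small enough. \qed
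\end{proof}

To draw contracted graphs we use the following fact.

\begin{lemma}[Pach and Wenger~\cite{PW}; see~\cite{CFGLMS} for multigraphs]\label{lem:ham}
A plane multigraph can be extended, in polynomial time, to a Hamiltonian plane multigraph by subdividing each edge $O(1)$ times and adding edges.
\end{lemma}

\begin{proofof}{of Lemma~\ref{lem:route}}
Suppose a cycle $Z$ of $G_Q$ encloses an edge $e$ with $L(e)>|Q|$. Both ends of $e$ lie in $Q$, so we may lower $L(e)$ to $|Q|$. The graphs that gain $e$ already contain $Z$, so their outer faces do not change, and admissibility is preserved. We repeat this step as long as possible.

Call a connected component $K$ of $G_Q$ a \emph{piece} of $Q$. Whatever a cycle of $K$ encloses now belongs to $G_Q$ and is connected to that cycle, so it belongs to $K$. Hence the rest of $G$ lies in the outer face of $K$. A \emph{port} of $K$ is an end, at a vertex of $K$, of an edge not in $K$. The embedding gives the ports a cyclic order around $K$.

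For a nonempty cell $Q$, let $I_Q$ be the smallest interval containing $x(v)$ for all $v\in Q$. Fix $0<\eta\le1/n$ so that all $x(v)$ lie in $[\eta,|\Pi|-\eta]$, and put $w(Q)=|I_Q|+\eta$.

Working from small cells to large ones, we draw each piece $K$ of $Q$ in an axis-parallel \emph{box}, with every vertex $v$ at $x$-coordinate $x(v)$. The $x$-range of the box lies within distance $\eta$ of $I_Q$, and each level uses only a small share of this margin. For every port we also draw a \emph{stub} from its vertex to the boundary of the box. The drawing is planar, and the stubs reach the boundary in the cyclic order of the ports. To start, we give each single vertex a tiny box with radial stubs.

Let $K_1,\dots,K_p$ be the pieces of children of $Q$ that are contained in $K$. If $Q$ is a smallest cell, let them be the vertices of $K$. Every edge of $K$ outside the $K_i$ has size exactly $|Q|$. Contract each $K_i$ to a vertex $z_i$, discarding the edges of $K_i$, and join the ports of $K$ to a new vertex $z$ in the outer face. In the resulting plane multigraph, the rotation at $z_i$ is the order of the ports of $K_i$.

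Apply Lemma~\ref{lem:ham}, and list the vertices of the Hamiltonian cycle from top to bottom, starting with $z$. Assign the edges on one side of the cycle, and those of the cycle, to the left, and the other edges to the right. This gives a two-page book embedding, and we choose the sides so that it has the given rotation system. Discard the added edges.

Represent each $z_i$ by a slightly enlarged copy of the box of $K_i$, and each subdivision vertex by a tiny box over $I_Q$. Translate these boxes vertically so that they have disjoint $y$-ranges, in the order of the list. A left edge leaves its upper box horizontally, runs to the left of all boxes, descends, and enters its lower box horizontally. Nested edges use nested vertical segments, and the edges at one box use distinct heights in rotation order. Right edges are drawn symmetrically. For an edge to $z$ we extend the vertical segment upward to the top of a new box that contains everything. This crosses nothing, because $z$ is first in the list. Finally we join the two edges at each subdivision vertex. Each edge of the contracted graph now has horizontal length $O(w(Q))$.

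Between the box of $K_i$ and its enlarged copy there is an empty buffer zone. The stubs of $K_i$ arrive on its inner boundary, and the new edges arrive on its outer boundary in the same cyclic order. We can therefore connect them by disjoint curves, each winding at most twice around the zone. These curves have horizontal length $O(w(Q))$ as well. This completes the drawing of $K$.

The pieces of the largest cell are the components of $G$. Stacking their boxes gives a draft. An edge $e$ receives horizontal length $O(w(Q))$ for each cell $Q$ that contains an end of $e$ and has $|Q|\le L(e)$, and nothing from other cells. By Lemma~\ref{lem:path} these amounts sum to $O(\sqrt n\,L(e)+(\log n)/n)$. We add over the at most $3n$ edges and apply Lemma~\ref{lem:draft}.
\end{proofof}

\subsection{Embedding a Block}\label{sec:block}

The choice of the embedding is a purely combinatorial problem. Let $B$ be a $2$-connected planar graph in which each vertex $v$ has a \emph{reach} $r(v)\ge0$. An embedding of $B$ is \emph{tame} for edge weights $\ell$ if $\ell(Z)\ge r(v)$ whenever a cycle $Z$ encloses a vertex $v$.

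\begin{lemma}\label{lem:tame}
Given $B$, an edge $e_0$, and rational numbers $r(v)\ge 0$ and $d(e)>0$, we can compute in polynomial time weights $\ell\ge d$ and an embedding that has $e_0$ on the outer face and is tame for $\ell$. Moreover, $\ell(B)\le12\,\ell^*(B)$ for all weights $\ell^*\ge d$ for which such an embedding exists.
\end{lemma}

We recall the properties of the SPQR-tree~\cite{DT} of $B$, rooted at $e_0$. Each node has a \emph{skeleton}, which is a cycle (S-node), a set of at least three parallel edges (P-node), or a simple $3$-connected planar graph (R-node). Each skeleton edge $a$ stands for a subgraph $B_a$. These subgraphs partition the edges of $B$ and meet only at skeleton vertices. The \emph{parent edge} is the one whose subgraph contains $e_0$; at the root it is $e_0$ itself. Every other skeleton edge is an edge of $B$ or corresponds to a child node.

In any drawing of $B$ on the sphere, the subgraphs $B_a$ of one skeleton lie in discs that meet only at skeleton vertices. Conversely, we can embed the skeletons independently and substitute each child, in either of its two reflections, for the corresponding edge.

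Given weights $\ell$, let $\lambda(a)$ be the weight of a shortest path in $B_a$ between the ends of $a$. If $a$ is the parent edge, put $r(a)=\infty$. Otherwise let $r(a)$ be the largest reach of a vertex of $B_a$ other than the ends of $a$, or $0$ if there is none. An embedding of a skeleton is \emph{$c$-tame} if it has the parent edge on the outer face, and $c\,\lambda(Z)\ge r(\xi)$ whenever a skeleton cycle $Z$ encloses a skeleton vertex or edge $\xi$. An S-node is always $1$-tame. For P-nodes we use the following criterion.

\begin{lemma}\label{lem:pnode}
Suppose that any three edges of the skeleton of a P-node can be named $a,b,c$ so that $\lambda(a)+\lambda(b)\ge r(c)/3$. Then we can find a $6$-tame embedding of the skeleton in polynomial time.
\end{lemma}

\begin{proof}
Put $\theta=r/6$. By assumption, any three edges can be named so that
\begin{equation}\label{eq:triple}
\theta(c)\le\max\{\lambda(a),\lambda(b)\}.
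\end{equation}
Represent each edge $a$ with $\lambda(a)<\theta(a)$ by the open interval $(\lambda(a),\theta(a))$. By~\eqref{eq:triple}, no point lies in three of these intervals. So we can divide them into two classes, each consisting of disjoint intervals.

Consider a remaining edge $c$. We claim that one of the classes misses some point of $[\theta(c),\lambda(c)]$. Otherwise this closed interval lies within a single open interval from each class, say those of $a$ and $b$. Then
\[
\max\{\lambda(a),\lambda(b)\}<\theta(c)\le\lambda(c)<\min\{\theta(a),\theta(b)\},
\]
and no naming of these three edges satisfies~\eqref{eq:triple}. Represent $c$ by a missed point, and add it to the class that misses the point.

Sort each class along the real line. If $a$ precedes $b$ in a class, then $\theta(a)\le\lambda(b)$. In particular, the parent edge is last in its class. Draw the parallel edges from left to right, with the first class in reverse order followed by the second class in order. The parent edge is then on the outer face. If $c$ lies between $a$ and $b$, then one of $a,b$ follows $c$ in the class of $c$. Hence $\lambda(a)+\lambda(b)\ge\theta(c)=r(c)/6$. \qed
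\end{proof}

\begin{proofof}{of Lemma~\ref{lem:tame}}
We find the weights by linear programming, then embed the skeletons, and finally choose the reflections.

\smallskip\noindent\emph{The weights.}
Up to reflection, the skeleton of an R-node $\mu$ has two embeddings with the parent edge on the outer face. Introduce variables $y_{\mu,1},y_{\mu,2}\ge0$ with sum $1$ for them. We minimize $\ell(B)$ subject to $\ell\ge d$ and the following constraints.
\begin{enumerate}
\item[(R)] If a skeleton cycle $Z$ of an R-node $\mu$ encloses a vertex or edge $\xi$ in embedding $\sigma\in\{1,2\}$, then $\lambda(Z)\ge y_{\mu,\sigma}\,r(\xi)$.
\item[(P)] Any three edges $a,b,c$ of a P-node that have positive reach satisfy
\[
\frac{\lambda(a)+\lambda(b)}{r(c)}+\frac{\lambda(b)+\lambda(c)}{r(a)}+\frac{\lambda(c)+\lambda(a)}{r(b)}\ge1,
\]
where a term with denominator $\infty$ is $0$.
\end{enumerate}
To make this a linear program, treat $\lambda(a)\ge0$ as a variable that is bounded above by the weight of every path in $B_a$ between the ends of $a$. Raising $\lambda(a)$ to the shortest-path value preserves feasibility, and the program is feasible for large $\ell$.

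The path constraints can be separated by shortest-path computations. By the parity rule, a shortest cycle enclosing $\xi$ is a minimum cut in the dual graph between the outer face and the faces incident to $\xi$. So (R) can be separated too, and the ellipsoid method~\cite{GLS} solves the program in polynomial time.

We claim that the optimum is at most $\ell^*(B)$. Take a drawing that is tame for $\ell^*$ and has $e_0$ on the outer face. In a given skeleton, draw each edge $a$ as a shortest path of $B_a$. The point at infinity can be taken to lie in the disc of the parent edge, so the parent edge is on the outer face. If a skeleton cycle encloses $\xi$, then the corresponding cycle of $B$ encloses every vertex that contributes to $r(\xi)$. So this embedding of the skeleton is $1$-tame. For an R-node we set its variable to $1$ and the other variable to $0$, which satisfies~(R). For a P-node, the middle one of any three edges contributes a term of at least $1$ to~(P).

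\smallskip\noindent\emph{The skeletons.}
Let $\ell$ be an optimal solution. For an R-node, the embedding with $y_{\mu,\sigma}\ge1/2$ is $2$-tame. For a P-node, some term in~(P) is at least $1/3$, so the hypothesis of Lemma~\ref{lem:pnode} holds; it is trivial for triples containing an edge of reach $0$. Thus every skeleton has a $6$-tame embedding, which we fix.

\smallskip\noindent\emph{The reflections.}
For a node $\mu$ with parent edge $p_\mu$, let $B_\mu$ consist of the subgraphs of all other skeleton edges, together with $p_\mu$ as a single edge of weight $\lambda(p_\mu)$. We embed $B_\mu$ from the leaves up, keeping $p_\mu$ on the outer face. The \emph{back} of $B_\mu-p_\mu$ is its side that borders the bounded face at $p_\mu$.

Let $a$ be the skeleton edge of $\mu$ that corresponds to a child $\nu$. Let $Z_a$ be a shortest skeleton cycle through $a$, so that $\lambda(p_\nu)=\lambda(Z_a)-\lambda(a)$. We substitute $B_\nu-p_\nu$ for $a$ with its back facing the interior of $Z_a$.

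We show by induction that $12\,\ell(Z)\ge r(v)$ whenever a cycle $Z$ of $B_\mu$ encloses a vertex $v$. If $Z$ lies within the subgraph of one child, then so does $v$, and induction applies. Otherwise $Z$ projects to a skeleton cycle $Z'$ with $\lambda(Z')\le\ell(Z)$. If $v$ is a skeleton vertex, or lies in $B_a$ for an edge $a\notin Z'$, then $Z'$ encloses $v$ or $a$, and $6$-tameness applies.

In the remaining case $v$ is an inner vertex of $B_a$, where $a\in Z'$ corresponds to a child $\nu$. Let $P$ be the path $Z\cap B_a$. Suppose first that the interiors of $Z'$ and $Z_a$ lie on the same side of $a$. Then $v$ is on the back side of $P$, so the cycle $P+p_\nu$ of $B_\nu$ encloses $v$. This cycle has weight
\[
\ell(P)+\lambda(Z_a)-\lambda(a)\le\ell(P)+\lambda(Z')-\lambda(a)\le\ell(Z),
\]
and induction applies.

Suppose instead that the interiors lie on opposite sides of $a$. Then each of the two faces at $a$ is enclosed by exactly one of $Z'$ and $Z_a$. By the parity rule, the symmetric difference of $Z'$ and $Z_a$ contains a cycle enclosing $a$. Its weight is at most $\lambda(Z')+\lambda(Z_a)\le2\ell(Z)$. So $6$-tameness gives $12\,\ell(Z)\ge r(a)\ge r(v)$.

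At the root we have $B_\mu=B$. We return this embedding and the weights $12\ell$.
\end{proofof}

\subsection{Proof of Theorem~\ref{thm:alg}}\label{sec:proof}

A tame embedding bounds the total weight of an enclosing cycle, whereas admissibility asks for a single large edge on it. We pass from one to the other by rounding in the dual graph.

\begin{lemma}[Garg, Konjevod, and Ravi~\cite{GKR}, with~\cite{FRT}]\label{lem:gkr}
Let $H$ be a connected multigraph with at most $N$ vertices, a root, and at most $N$ vertex sets called groups. Let $\chi$ be nonnegative edge weights such that every cut separating a whole group from the root has weight at least $1$. In randomized polynomial time we can find a set of edges, of expected size $O(\log^3N)\,\chi(H)$, that connects the root to some vertex of each group.
\end{lemma}

The rounding in~\cite{GKR} loses a factor $O(\log^2N)$ against the fractional solution on a tree. The third logarithm is the expected stretch of the random tree embedding of~\cite{FRT}.

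\begin{proofof}{of Lemma~\ref{lem:sizes}}
Fix a drawing $\Gamma^*$ of length at most $2\,\OPT$, independently of the random shift. Let $\ell^*(e)$ be the side length of the smallest cell containing the whole curve of $e$, or $2$ if no cell contains it. Clearly $\ell^*\ge d$. For a scale $s\le1$, a curve of length $t$ meets a line of the grid of side $s$ with probability at most $2t/s$. Hence the expected value of $\ell^*$ on this curve is at most $\delta+\sum_{s}2s\cdot2t/s$, and
\begin{equation}\label{eq:shift}
\mathbb E[\ell^*(G)]=O(\log n)\cdot\OPT.
\end{equation}

We treat the components of $G$ separately, so assume that $G$ is connected. Let $o$ be a vertex on the outer face of $G$ in $\Gamma^*$. The algorithm tries every vertex as $o$ and keeps the result with the smallest $L(G)$.

Root the block tree at $o$, and let $o_B$ be the vertex of a block $B$ closest to $o$. For any other vertex $v$ of $B$, let $D_v$ be the union of the blocks that descend from $v$. Define $r(v)$ as the largest value of $d(e)$ over the edges $e$ that are incident to $v$ or belong to $D_v$. Within $B$ we put $r(o_B)=0$.

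\smallskip\noindent\emph{Embedding the blocks.}
Let $B$ be a $2$-connected block. In $\Gamma^*$ the vertex $o_B$ is on the outer face of $B$, since it is joined to $o$ by a path that avoids the rest of $B$. We claim that this embedding of $B$ is tame for $\ell^*$.

Let a cycle $Z$ of $B$ enclose $v$, and let $s$ be the largest value of $\ell^*$ on $Z$. If $s=2$, then $r(v)\le s$ trivially. Otherwise every curve of $Z$ lies in a cell of side $s$. Since $Z$ is connected, this is the same cell for all of them. The cell is convex, so it contains everything enclosed by $Z$, including $D_v$ and the edges at $v$. In both cases $r(v)\le s\le\ell^*(Z)$, as claimed.

Apply Lemma~\ref{lem:tame} with each edge at $o_B$ as $e_0$, and keep the lightest result. This gives an embedding of $B$ that has $o_B$ on the outer face and is tame for weights $\ell\ge d$ with $\ell(B)\le12\,\ell^*(B)$.

\smallskip\noindent\emph{Choosing the sizes.}
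For each scale $s$ we apply Lemma~\ref{lem:gkr} to the dual of $B$, rooted at the outer face, with $\chi=\ell/s$. Each vertex $v$ with $r(v)=s$ defines a group, namely the set of faces incident to $v$. Consider a set of faces that contains this group but not the outer face. Its boundary is an even subgraph avoiding $v$, so by the parity rule it contains a cycle enclosing $v$. By tameness its $\chi$-weight is at least $1$, as the lemma requires.

Let $A_s$ be the set of edges of $B$ whose duals are returned. Define $L(e)$ as the maximum of $d(e)$ and all $s$ with $e\in A_s$. Each scale contributes $s|A_s|=O(\log^3n)\,\ell(B)$ in expectation. Over the rounding, $L(B)$ therefore has expected value $O(\log^4n)\,\ell^*(B)$. For a bridge we put $L=d$. Together with~\eqref{eq:shift}, this gives the claimed bound on $\mathbb E[L(G)]$.

Each vertex $v\ne o_B$ of $B$ is incident to a face $f_v$ that is joined to the outer face by a dual path crossing only edges of $A_{r(v)}$. Therefore:
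\begin{equation}\label{eq:face}
\text{every cycle of $B$ that encloses $f_v$ has an edge $e$ with $L(e)\ge r(v)$.}
\end{equation}
If $B$ is a bridge, let $f_v$ be its only face.

\smallskip\noindent\emph{Assembling the blocks.}
Place the child blocks at $v$ side by side in $f_v$, and place the blocks at $o$ side by side. Then $D_v$ lies in $f_v$. The part of $G$ that does not belong to $B$ or its descendants lies in the outer face of $B$.

To check admissibility, let $Z$ be a cycle of $G_Q$, and let $B$ be its block. By~\eqref{eq:face}, $r(v)\le|Q|$ for every vertex $v$ of $B$ whose face $f_v$ is enclosed by $Z$. This includes all vertices of $B$ enclosed by $Z$. An edge enclosed by $Z$ is a chord of $Z$, or is incident to such a vertex $v$, or belongs to $D_v$ for such a vertex $v$. In each case it has $d(e)\le|Q|$, so it has both ends in $Q$ or neither. Every enclosed vertex is joined to $Z$ by a path of enclosed edges, and thus lies in $Q$.
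\end{proofof}

\medskip
Since $\OPT\ge1$, Lemmas~\ref{lem:route} and~\ref{lem:sizes} together prove Theorem~\ref{thm:alg}.

\medskip\noindent{\bf Remark.} If $G$ is a forest, then $L=d$ is admissible with any embedding. Lemma~\ref{lem:route} and~\eqref{eq:shift} then give ratio $O(\sqrt n\log n)$, the bound obtained in~\cite{CHKL} for paths and matchings.

\section{Hardness of Approximation}\label{sec:hard}

We reduce from \emph{partitioned $3$-page book embedding}, which is \NP-complete~\cite{ADN}. The input is a set $U$ of $m$ vertices and three edge sets $E_1,E_2,E_3$ on $U$. The question is whether $U$ has an order in which no two edges of the same set $E_j$ have alternating ends. We call such an order \emph{valid}.

We may assume that $m\ge2$ and that each $(U,E_j)$ is outerplanar, so $|E_j|\le2m$. We regard edges of different sets as distinct. Let $S$ be the star with a new center $c$ and leaves $U$. An order is valid exactly if each graph $S+E_j$ has a planar drawing in which the edges of $S$ leave $c$ in this cyclic order.

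Our instance has to allow crossings between different sets $E_j$, although its drawings are planar. We replace the edges of $E_2$ and $E_3$ by bundles of curves, and interrupt each curve by a gap. To cross a bundle, a curve must thread all of its gaps. The numbers are chosen so that this is affordable for the curves of an earlier set, but not for a whole bundle of the same set or of $S$.

Let $k\ge10m$ be an integer. Reserve a \emph{small square} of side $k+2$ for each edge of $S$ and $E_3$, and a \emph{large square} of side $k(k+2)$ for each edge of $E_2$. The \emph{zone} of a square is the concentric square of three times the width. Place $c$, the vertices of $U$, and the small zones disjointly inside a rectangle $R_3$ of diameter $O(mk)$. Place $R_3$ and the large zones disjointly inside a rectangle $R_2$ of diameter $O(mk^2)$.

The graph $G$ contains $c$, $U$, and a gadget for each edge $e=uv$. Below, coordinates are relative to the lower left corner of the square of $e$. The indices $i,j$ range over $1,\dots,k$, and $p_{ij}=(i,\,j+\frac{i}{k+1})$.
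\begin{itemize}
\item If $e\in E_1$, the gadget is the edge $uv$.
\item If $e\in S$, there is a vertex at each $p_{ij}$, adjacent to $u$ and $v$.
\item If $e\in E_3$, there is a leaf at each $p_{ij}$ adjacent to $u$, and a leaf at $p_{ij}+(\frac12,0)$ adjacent to $v$. The segment between these two leaves is a \emph{gap}.
\item If $e\in E_2$, there are vertices $a_{ij}=(ik,jk)$ and $b_{ij}=(ik,jk+1)$. For each $j$ there are paths $u,a_{1j},\dots,a_{kj}$ and $v,b_{kj},\dots,b_{1j}$. Each segment $a_{ij}b_{ij}$ is a \emph{gap}.
\end{itemize}
Gaps are not edges of $G$. The graph $G$ arises from the planar graph $S+E_1$ by adding pendant paths and replacing edges by parallel paths. So it is planar and connected, and it has $n\le10mk^2$ vertices. After scaling, all coordinates are polynomially bounded integers.

Each gadget with a square splits into edge-disjoint \emph{tracks}. For $S$ and $E_3$ there are $t_3=k^2$ tracks, one for each point $p_{ij}$. For $E_2$ there are $t_2=k$ tracks, one for each row $j$. A gadget of $E_j$, for $j=2,3$, has $k^2$ gaps. Their pairwise distances are at least $\sigma_j$, where $\sigma_2=k/2$ and $\sigma_3=1/2$. Note that $t_2\sigma_2=t_3\sigma_3=k^2/2$.

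\begin{lemma}\label{lem:no}
If $G$ has a drawing of length $\Lambda\le k^4/(100m^2)$, then $U$ has a valid order.
\end{lemma}

\begin{proof}
For each edge $e=uv$ of $S,E_1,E_2,E_3$ we choose a curve $\gamma_e$ from $u$ to $v$, independently for different edges. For $e\in E_1$ it is the drawn edge. For $e\in S$ it is a uniformly random track. For $e\in E_2\cup E_3$ we choose one of the $k^2$ gaps uniformly at random. The curve follows the drawing from $u$ to one end of this gap, runs along the gap, and follows the drawing from the other end to $v$. Let $P_e$ be the part of $\gamma_e$ that follows the drawing.

Let $j\in\{2,3\}$ and $e\in E_j$, and let $e'\ne e$ be an edge of $S+E_j$. The set $P_{e'}$ consists of at most two curves, and lies in a track chosen uniformly from at least $t_j$ tracks. So its expected length is at most $\Lambda/t_j$. A curve of length $X$ meets at most $1+X/\sigma_j$ gaps of $e$. By independence, $P_{e'}$ meets the chosen gap of $e$ with probability at most
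\[
\frac1{k^2}\Big(2+\frac{\Lambda}{t_j\sigma_j}\Big)=\frac2{k^2}+\frac{2\Lambda}{k^4}\le\frac{4}{100m^2}.
\]
There are at most $12m^2$ such pairs $(e,e')$. Hence for some choice none of these events occurs.

The sets $P_e$ meet only at common ends, and gaps of different gadgets lie in different squares. So for each $j\in\{1,2,3\}$, the curves of the edges of $S+E_j$ meet each other only at common ends. Removing loops from curves that meet themselves, we obtain planar drawings of the three graphs $S+E_j$ that share one drawing of $S$. The order of the edges around $c$ is therefore valid. \qed
\end{proof}

For the converse we use the extension theorem of Chan et al.

\begin{lemma}[{\cite[Theorem~1]{CFGLMS}}]\label{lem:ext}
Let $H$ be a subgraph of a planar graph $H'$. Given a straight-line planar drawing of $H$ and an embedding of $H'$ that extends it, there is a planar drawing of $H'$ that realizes this embedding, extends the drawing of $H$, and has at most $72|V(H)|$ bends per edge.
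\end{lemma}

\begin{lemma}\label{lem:yes}
If $U$ has a valid order, then $\OPT\le m^{O(1)}k^3$, where the exponent is an absolute constant.
\end{lemma}

\begin{proof}
We draw the three graphs $S+E_j$, thicken their edges into gadgets, and then move all crossings into the gaps.

\smallskip\noindent\emph{A simultaneous drawing.}
Subdivide each edge $e$ of $S$, $E_2$, and $E_3$ by a vertex $o_e$ at the center of its square. Embed the three graphs $S+E_j$ with the valid order around $c$. Use Lemma~\ref{lem:ext}, with an edgeless subgraph, to draw $S+E_3$ at these locations, and squeeze the drawing into $R_3$.

Treating bends as vertices, we now have a straight-line drawing of the tree $S$ with $O(m^2)$ vertices. Use Lemma~\ref{lem:ext} to extend it to $S+E_1$. Use it again to extend it to $S+E_2$, with the points $o_e$ for $e\in E_2$ as isolated vertices of the drawn subgraph. Squeeze both drawings into $R_2$, and perturb the edges of $E_1$ and $E_2$ into general position.

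The union has $m^{O(1)}$ segments and crossings, and every crossing involves two different sets $E_j$. The edges of $S+E_3$ have length $m^{O(1)}k$, and the other edges have length $m^{O(1)}k^2$.

\smallskip\noindent\emph{Thickening.}
A tiny square around $o_e$ meets only the edge $e$. Expand it to twice the width of the square reserved for $e$, by a radial homeomorphism that is the identity outside the zone. Along a segment, the direction from $o_e$ turns by at most $\pi$, and the distance from $o_e$ first falls and then rises. So each segment grows by at most a constant times the width of the zone. The large zones avoid $R_3$, and hence the length bounds above remain true.

Inside the reserved square of $e=uv$, draw the tracks horizontally. The parts attached to $u$ start on the left side, and the parts attached to $v$ start on the right side. Gather them in the empty margin around the square, and continue them to $u$ and $v$ as parallel curves very close to $e$. We call the resulting strip the \emph{ribbon} of $e$.

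We now have a drawing of $G$ with crossings. Each of the $O(mk^2)$ tracks of $S$ and $E_3$ has length $m^{O(1)}k$. Each of the $O(mk)$ tracks of $E_2$, and each edge of $E_1$, has length $m^{O(1)}k^2$.

\smallskip\noindent\emph{Removing the crossings.}
The square of each edge of $E_2\cup E_3$ has a \emph{passage}, that is, a curve from its bottom to its top that avoids the tracks. For $E_3$, the passage joins the midpoints of the gaps in order of height, and has length $O(k^2)$. For $E_2$, it enters each row past the free end $a_{kj}$, runs left between the two paths, and leaves past the free end $b_{1j}$. Its length is $O(k^3)$.

Consider the ribbon of an edge of $E_3$. It is crossed by edges of $E_1$ and tracks of $E_2$. Slide all these crossings along the ribbon into the passage, keeping their order. Each crossing curve now runs along one side of the ribbon, through the passage, and back along the other side. The detours are parallel to each other, and no other curve touches the sides of the ribbon. So this removes the crossings with the ribbon and creates no new ones. Each detour has length $m^{O(1)}k+O(k^2)$.

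After we have done this for all of $E_3$, the tracks of $E_2$ still form ribbons and still have length $m^{O(1)}k^2$. The only crossings left are between these ribbons and edges of $E_1$. We remove them in the same way, by $m^{O(1)}$ detours of length $m^{O(1)}k^2+O(k^3)$ each. The result is a planar drawing of length $m^{O(1)}k^3$, which we approximate by a poly-line drawing. \qed
\end{proof}

\begin{proofof}{of Theorem~\ref{thm:hard}}
We may assume $\varepsilon<1/2$. By Lemmas~\ref{lem:no} and~\ref{lem:yes} there is an absolute constant $C$ such that $\OPT\le m^Ck^3$ if $U$ has a valid order, and $\OPT\ge k^4/(100m^2)$ otherwise. The ratio of these bounds is $k/(100m^{C+2})$. On the other hand, $n^{1/2-\varepsilon}\le4m\,k^{1-2\varepsilon}$.

Choose $k\ge10m$ with $k^{2\varepsilon}>400m^{C+3}$. For fixed $\varepsilon$ this is possible with $k$ polynomial in $m$, so the reduction takes polynomial time. An approximation of $\OPT$ within $n^{1/2-\varepsilon}$ then decides whether a valid order exists.
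\end{proofof}

\section{Open Questions}

Our bounds determine the exponent of the best approximation ratio for general planar graphs, but not the lower-order factors. Can the factor $\log^5 n$ in Theorem~\ref{thm:alg} be removed, and can the algorithm be made deterministic? Three of the logarithms come from a general group Steiner algorithm, which does not use planarity.

The reduction in Section~\ref{sec:hard} relies on cycles, on vertices of high degree, and on the freedom to choose the rotation at $c$. It therefore says nothing about paths, trees, graphs of bounded degree, or $3$-connected graphs. Is the exponent $1/2$ also optimal for one of these classes?

\end{document}
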